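# Quantum chemistry simulations with subquadratic active volume from sampled tensor hypercontraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data loading dominates the asymptotic gate count of fault-tolerant electronic structure calculations. With Tensor Hypercontraction (THC), including its symmetry-shifted form BLISS-THC, each of the $O(\lambda/\epsilon)$ steps of phase estimation reads about $N^2$ numbers, where $N$ counts spin orbitals, $\lambda$ is the 1-norm and $\epsilon$ is the accuracy. In this work, we show that most of this reading can be avoided. For every THC Hamiltonian of rank $O(N)$, we estimate the ground-state energy on $\tilde O(N)$ qubits with $\tilde O(N^{3/2}\lambda/\epsilon+N^2)$ gates, Clifford gates included. The same bound holds for the Active Volume and for the product of qubit count and depth. It improves on the exponent $2$ of BLISS-THC. It also improves on the exponent $\log_2 3$ obtained by quantum mass production, which needs many simultaneous copies of the eigenstate. We assume no spectral gap and no locality. A second construction lowers the exponent of spectrum amplification from $2$ to $9/5$, using more qubits. These gains are asymptotic and do not lower the published estimates for the 58-orbital model of P450.

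## I. Introduction

Ground-state energies of strongly correlated molecules, such as FeMoco [2] and cytochrome P450 [3], are among the main targets of fault-tolerant quantum computing. The leading algorithms run phase estimation on a quantum walk built from a block encoding of the Hamiltonian [4]. With the THC factorization [5], the walk needs $\tilde O(N)$ qubits and $\tilde O(N)$ Toffoli gates per step.

Caesura *et al.* [1] combined THC with a block-invariant symmetry shift (BLISS) and compiled it for an Active Volume (AV) architecture [6], reporting a 233-fold speedup for P450. Low *et al.* [7] then replaced $\lambda$ by $\sqrt{2\Lambda_{\rm SOS}E_{\rm gap}}$, using spectrum amplification of a sum-of-squares factorization called DFTHC. Later compilations reduced the constants [8, 9], reaching about $1.3\times10^9$ T gates on 333 qubits for P450.

However, the runtime of an AV architecture depends on all gates. For dense tensors, each of these algorithms spends about $N^2$ Clifford gates per step on its dataloaders. Huggins, Khattar and Wiebe [10] lowered the exponent to $\log_2 3\approx1.585$ by sharing dataloaders among parallel phase estimations. Their method needs polynomially many copies of the eigenstate at once. Randomized phase estimation [11] avoids dataloaders, but its cost grows as $\lambda^2/\epsilon^2$.

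In this work, we reach the exponent $3/2$ with one system register and $\tilde O(N)$ qubits (Table I). The walk interacts with a coherent random sample of the terms. A sample of $K$ terms deviates from the Hamiltonian by only about $\lambda/\sqrt K$, so it needs attention only once every $\sqrt K$ steps. We nest samples of all sizes. We also avoid storing the sampled orbitals as numbers, by rotating them into ancilla fermionic modes.

**Table I.** Costs for rank $O(N)$, up to logarithms and an additive $N^2$.

| Method | Qubits | Total gates |
|---|---|---|
| THC, BLISS-THC [1, 5] | $N$ | $N^2\lambda/\epsilon$ |
| THC with mass production [10] | many eigenstate copies | $N^{\log_2 3}\lambda/\epsilon$ |
| **Theorem 1** | $N$ | $N^{3/2}\lambda/\epsilon$ |
| DFTHC with spectrum amplification [7] | $N$ | $N^2\sqrt{\Lambda_{\rm SOS}E_{\rm gap}}/\epsilon$ |
| **Theorem 2** | $N^{9/5}$ | $N^{9/5}\sqrt{\Lambda_{\rm SOS}E_{\rm gap}}/\epsilon$ |

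Several ingredients come from earlier work. Luo and Cirac [12] wrote THC Hamiltonians as projections from an enlarged set of modes, for use in Trotter steps. Kothari and O'Donnell [13] combined a Cayley transform with a reflection to estimate a scalar mean at a cost set by its standard deviation. Our walk is a transducer in the sense of Belovs, Jeffery and Yolcu [14], who introduced catalyst reuse and the calling of subroutines at different rates. Transducers have since been applied to Hamiltonian simulation, including through Cayley transforms [15, 16], and to energy estimation [17]. Term sampling goes back to qDRIFT [18], which also has a multilevel variant [19]. The new parts are the nested sampling with its band-by-band dilation, the resulting leakage bounds, and the gate counts that follow.

Section II constructs the sampled Hamiltonian and Section III gives its circuits. Section IV sets up the cost model and the energy search. Section V states the results, and Section VI concludes. The longer proofs are in the appendices.

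## II. Sampled THC

### A. Theoretical overview

Write $a(u)=\sum_pu_pa_p$, $n(u)=a^\dagger(u)a(u)$ and $Z(u)=1-2n(u)$. With spin absorbed into the index and constant terms removed, the rank-$M$ BLISS-THC Hamiltonian of [1] has the form

$$
H=\sum_\mu t_\mu Z(u_\mu)+\sum_{\mu\ne\nu}\zeta_{\mu\nu}Z(u_\mu)Z(u_\nu),\qquad \lambda=\sum_\mu|t_\mu|+\sum_{\mu\neq\nu}|\zeta_{\mu\nu}|. \tag{1}
$$

Here $\zeta$ is real and symmetric, and the $u_\mu\in\mathbb R^N$ are $2M+N$ unit vectors. We assume nothing else about them.

We first normal order $H$, using

$$
n(u)n(v)=\langle u,v\rangle\, a^\dagger(u)a(v)+a^\dagger(u)a^\dagger(v)a(v)a(u).
$$

The resulting one-body matrix has trace norm at most $8\lambda$. Adding its $N$ eigenvectors to the list gives at most $L_0=2M+2N$ vectors, and

$$
H=E_c+\sum_\mu h_\mu n(u_\mu)+\sum_{\mu\nu}f_{\mu\nu}\,a^\dagger(u_\mu)a^\dagger(u_\nu)a(u_\nu)a(u_\mu), \tag{2}
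$$

with $|E_c|\le\lambda$ and $f=4\zeta$. The row weights $w_\mu=|h_\mu|+\sum_\nu|f_{\mu\nu}|$ sum to at most $12\lambda$.

Next we balance the rows. Replace $u_\mu$ by $m_\mu=\max(1,\lceil w_\mu L_0/12\lambda\rceil)$ copies, with coefficients $h_\mu/m_\mu$ and $f_{\mu\nu}/m_\mu m_\nu$. There are now at most $2L_0$ rows, each of weight at most $12\lambda/L_0$. Pad with zero vectors to $L=4^J$ rows, where $2L_0\le L<8L_0$. Every row then has weight at most $\lambda'/L$, with $\lambda'=96\lambda$.

For each row $\mu$, define an independent random term $T_\mu$:

- With probability $p(\nu|\mu)=L|f_{\mu\nu}|/\lambda'$, it is the quartic operator of Eq. (2) times $\operatorname{sgn}f_{\mu\nu}$.
- With probability $L|h_\mu|/\lambda'$, it is $\operatorname{sgn}(h_\mu)\,n(u_\mu)$.
- Otherwise it is zero.

Thus $\|T_\mu\|\le1$. Since $f$ is symmetric, we also have $\sum_\mu p(\nu|\mu)\le1$.

### B. Nested sampling

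We arrange the rows in a tournament. Level $J$ has $L$ slots, and slot $\mu$ holds $T_\mu$. Level $k<J$ has $4^k$ slots. Its slot $i$ uses a uniformly random two-bit *coin* to copy one of the slots $4i,\dots,4i+3$ of level $k+1$.

Slots in the same level are independent, and each row reaches level $k$ with probability $4^k/L$. If $T_i^{(k)}$ is the term in slot $i$ of level $k$, then

$$
H=E_c+\lambda'\,4^{-k}\sum_i\mathbb E\,T_i^{(k)}\qquad(0\le k\le J). \tag{3}
$$

Slot $i$ *lists* its row $\mu_i$ and, if its term is quartic, the partner $\nu_i$.

We divide the orbitals into bands that match the levels. The matrix $\rho=L^{-1}\sum_\mu u_\mu u_\mu^T$ has trace at most one, so its $j$-th largest eigenvalue is at most $1/j$. Let $F_k$ project onto the eigenvectors with $4^k\le j<4^{k+1}$. Then

$$
\sum_{k<J}F_k=1,\qquad \operatorname{rank}F_k<4^{k+1},\qquad F_k\rho F_k\preceq4^{-k}. \tag{4}
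$$

We use these eigenvectors as the orbital basis.

For a parameter $g\ge11$, call level $k<J$ *good* if no index occurs more than $g$ times among its $\nu_i$, and

$$
\Big\|\sum_{\mu\text{ listed at level }k}F_ku_\mu u_\mu^TF_k\Big\|\le g. \tag{5}
$$

Given $\delta>0$, some $g=O(\log(L/\delta))$ makes all levels good except with probability $\delta^2$ (Appendix B).

### C. Dilation

Equation (5) says that the sampled vectors overlap only mildly within band $k$. They can therefore be carried by separate modes at a small loss of amplitude.

Give each band a contiguous block of $4L$ modes, consisting of its orbitals and of ancilla modes in the vacuum. Let $c(r)$ annihilate the ancilla orbital $r$, and single out $L$ modes $b_{\mu k}$ in block $k$. In Section III B we construct a Gaussian unitary $G_k$, controlled by the slots of level $k$, such that

$$
\kappa\,G_k^\dagger b_{\mu k}G_k=a(\tilde u_{\mu k})+c(r_{\mu k}),\qquad\kappa=2\sqrt g. \tag{6}
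$$

The vectors on the right may be complex. If level $k$ is good and lists $\mu$, then $\|\tilde u_{\mu k}-F_ku_\mu\|\le\kappa\delta$. The matrix with columns $r_{1k},\dots,r_{Lk}$ always has norm at most $\kappa$, because it comes from a block of a unitary.

Let $A_\mu$ be the sum of Eq. (6) over all $k$, and write $T(A)$ for the term $T$ with every $a(u_\mu)$ replaced by $A_\mu$. We store the random terms and coins in quantum registers and define

$$
W=E_c+\lambda'\,T_0^{(0)}(A). \tag{7}
$$

This operator involves only the winner of the tournament.

For $k<J$, let $Q_k$ project the coins of level $k$ onto their uniform superposition and the ancilla modes of block $k$ onto the vacuum. Let $Q_J$ project the $L$ term registers onto the state whose amplitudes are the square roots of their probabilities. Put $P_k=Q_0\cdots Q_{k-1}$ and $P=P_{J+1}$. The range of $P$ is a copy of the physical Fock space.

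**Lemma 1.** *Let $\Lambda_0=2\lambda'(\kappa J)^4$ and $\delta\le2^{-J}/50$. Then*

$$
\|PWP-H\|\le25\Lambda_0\delta,\qquad\|(P_k-P)WP\|\le\Lambda_02^{-k}\quad(0\le k\le J). \tag{8}
$$

The proof is in Appendix B. The second bound says that $W$ leaks into the large, expensive levels only slowly.

## III. Quantum circuits

All circuits in this section use $\tilde O(L)$ qubits, so we track only their depth. Work registers start in zero and are returned to zero.

### A. Prepare

Each term register holds a state on $O(\log L)$ qubits with $O(L)$ amplitudes, which takes $\tilde O(L)$ gates to prepare. The $L$ registers are prepared in parallel, so testing $Q_J$ takes depth $\tilde O(L)$. For $k<J$, testing $Q_k$ is a multiply controlled gate of depth $\tilde O(1)$.

The slots of level $k$ are computed from level $k+1$ by controlled copies, in depth $\tilde O(1)$. We then set one flag for each listed index. To do so, we fan out the listed indices one at a time, compare each with all $L$ labels, and count the matches. This takes depth $\tilde O(4^k)$.

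### B. Givens rotations

For a fixed real unit vector $v$, the operator $Z(v)$ implements the Householder reflection $1-2vv^T$ on the modes. It has depth $\tilde O(1)$. Indeed, a binary tree of Givens rotations moves $v$ to one mode, and the rotations in each layer occupy disjoint Jordan–Wigner intervals whose parities are computed by CNOT trees.

Let $X$ be the $L\times\operatorname{rank}F_k$ matrix with rows $F_ku_\mu$, and let $\Gamma=2\sqrt L/2^k$. By Eq. (4), $Y=X/(\kappa\Gamma)$ has norm below one. We extend $Y$ to an isometry into $2L$ modes. Householder factorization realizes this isometry by an orthogonal matrix $O$ made of fewer than $4^{k+1}$ reflections. Let $D$ project onto the flagged modes among the first $L$. If the level is good, Eq. (5) gives $\|DY\|\le1/(2\Gamma)$.

We now use uniform singular value amplification [20, Theorem 30]. Suppose two projectors cut out of a unitary $O$ a block of norm at most $1/(2\Gamma)$, where $\Gamma>1$. Then one can build a unitary whose corresponding block is within $\delta$ of $\Gamma$ times the original. The construction takes one extra qubit and $O(\Gamma\log(\Gamma/\delta))$ uses of $O$, $O^\dagger$ and phase rotations on the two projectors.

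We apply this construction in the *single-particle* space, where the extra qubit doubles the number of modes to $4L$. Every factor lifts to a Gaussian unitary:

- $O$ becomes a product of operators $Z(v)$.
- The phase rotations become single-mode phases, controlled by the flags where needed.
- A Hadamard gate on the extra qubit becomes a layer of beam splitters on adjacent modes.

Their product is $G_k$. On a good level its block is within $\delta$ of $DX/\kappa$, which proves Eq. (6).

Let $V_k$ compute the slots and flags of level $k$ and then apply $G_k$. Its depth is $\tilde O(\Gamma4^k)=\tilde O(2^k\sqrt L)$. It commutes with $Q_l$ for every $l<k$, since they act on different qubits.

### C. Select

Let $V=V_0V_1\cdots V_{J-1}$. In the frame reached by applying $V$, the operator $A_\mu$ is $\kappa\sum_kb_{\mu k}$. This is a combination of $2J$ Majorana strings with 1-norm $\kappa J$. For $|E|\le2\lambda$, the operator $W-E$ is therefore a combination of products of at most four strings, with 1-norm at most $\Lambda_0$.

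The winning slot names the strings. Each one is applied in depth $\tilde O(1)$ by fanning out its index and comparing it with every position. No table is read.

For any $\Lambda\ge\Lambda_0$, a linear combination of unitaries thus gives a block encoding $U=V^\dagger\tilde UV$ of $(W-E)/\Lambda$, where $\tilde U$ has depth $\tilde O(1)$. We make it self-inverse in the usual way, replacing a block encoding $\mathcal B$ by $|0\rangle\langle1|\otimes\mathcal B+|1\rangle\langle0|\otimes\mathcal B^\dagger$ with the new qubit in $|+\rangle$. From now on, $Q_0$ also includes the projector onto the ancillas of this block encoding.

### D. Multirate walk

Ordinary qubitization would test every $Q_k$ at every step. Our walk tests $Q_k$ once per $2^k$ steps.

Add a small register whose orthonormal states, called *lanes*, are $e_0$ and $f_k,f_k'$ for $0\le k<m$. Define $e_{k+1}=(f_k+f_k')/\sqrt2$ and $v_k=(e_k-\sqrt2f_k)/\sqrt3$. Let

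$$
B_k=Q_k\otimes(1-2|v_k\rangle\langle v_k|)+(1-Q_k)\otimes(1-2|e_k\rangle\langle e_k|), \tag{9}
$$

and define $B_k'$ in the same way with $f_k'$ in place of $f_k$. Let $S_0$ apply $-iU$ in lane $e_0$ and the identity elsewhere, and set

$$
S_{k+1}=B_k'\,S_k\,B_k\,S_k. \tag{10}
$$

**Lemma 2.** *Let $U$ be a self-inverse unitary and $Q_0,\dots,Q_{m-1}$ commuting projectors. Put $P_k=Q_0\cdots Q_{k-1}$, $P=P_m$, $\hat H=\Lambda PUP$ and $\eta=\Lambda2^{-m}$. Let $\mathcal K\subseteq\operatorname{range}P$ be invariant under $\hat H$, and suppose*

$$
\|(P_k-P)Ux\|\le2^{-k}\|x\|\qquad(x\in\mathcal K,\ 0\le k<m). \tag{11}
$$

*Then $R$ uses of $S_m$, together with operations on an enlarged lane register, apply*

$$
C=(1-i\hat H/\eta)(1+i\hat H/\eta)^{-1}
$$

*to any unit vector in $\mathcal K$ with error at most $2\sqrt{2m/R}$.*

The proof is in Appendix C. We take $m>J$ and $Q_k=1$ for $k>J$. Condition (11) is trivial for $k=0$ and for $k>J$, and otherwise follows from Lemma 1.

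Most of the basis changes inside $S_m$ cancel. Since $V_l$ commutes with $B_k$ and $B'_k$ for $l>k$, induction gives

$$
S_k=(V_k\cdots V_{J-1})^\dagger\,\tilde S_k\,(V_k\cdots V_{J-1}),\qquad
\tilde S_{k+1}=B_k'\,(V_k^\dagger\tilde S_kV_k)\,B_k\,(V_k^\dagger\tilde S_kV_k).
$$

Here $\tilde S_0$ uses $\tilde U$ in place of $U$, and $S_J=\tilde S_J$. Table II lists the resulting costs. Since $2^J=\sqrt L$, the total depth of $S_m$ is $\tilde O(2^m\sqrt L)$.

**Table II.** Components of $S_m$.

| Operation | Depth | Uses |
|---|---|---|
| $\tilde U$ | $\tilde O(1)$ | $2^m$ |
| $B_k,B_k'$ for $k\ne J$ | $\tilde O(1)$ | $2^{m-k}$ |
| $V_k,V_k^\dagger$ | $\tilde O(2^k\sqrt L)$ | $2^{m-k+1}$ |
| $B_J,B_J'$ | $\tilde O(L)$ | $2^{m-J}$ |

## IV. Framework for runtime calculations

### A. Active Volume and spacetime volume

We count all one- and two-qubit Clifford+T gates, with arbitrary connectivity. Rotations are treated as exact and then synthesized to inverse-polynomial accuracy. The notation $\tilde O$ hides powers of $\log(M+N)$ and $\log(\lambda/\epsilon)$.

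Each gate costs $O(1)$ logical blocks in the AV architecture [6]. In the model of [1], the runtime at fixed code distance and delay length is proportional to the AV divided by the number of workspace qubits. We bound the product of qubit count and depth. This bounds the gate count and the AV, and it also charges for idle memory.

A better block encoding alone cannot remove the quadratic cost per step, as a standard counting argument shows. Consider the rank-$N/2$ Hamiltonians proportional to

$$
\sum_{p<q}s_{pq}(Z_{p\uparrow}+Z_{p\downarrow})(Z_{q\uparrow}+Z_{q\downarrow}),\qquad s_{pq}=\pm1,
$$

scaled to 1-norm $\lambda$. Every Pauli coefficient exceeds $\lambda/N^2$ in magnitude. A unitary circuit that block encodes such a Hamiltonian to error $\lambda/N^2$ therefore determines all the signs. There are $2^{\Omega(N^2)}$ sign patterns and only $(N+G)^{O(G)}$ circuits with $G$ gates. Some pattern thus requires $G=\Omega(N^2/\log N)$.

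### B. From the walk to the energy

Let $\phi$ be a guiding state, and let $E_0$ be the lowest eigenvalue of $H$ on which it has support. We assume that its weight there is at least $\gamma^2$, for a known constant $\gamma>0$. If $\phi$ has the correct electron number, the search below stays in the sector preserved by BLISS. As in [1, 7], the cost of preparing $\phi$ is not counted.

A Hadamard test on the Cayley transform $C$ of $H-E$ accepts with probability

$$
\Big\|\frac{1+C}{2}\phi\Big\|^2=\sum_j\frac{|\phi_j|^2}{1+(E_j-E)^2/\eta^2}. \tag{12}
$$

The control is implemented by leaving one branch in an unused lane. The probability is at least $\gamma^2/2$ if $|E-E_0|\le\eta$. It is at most $\gamma^2/4$ if $E\le E_0-2\eta/\gamma$.

Our circuit has two sources of error. Lemma 2 contributes $2\sqrt{2m/R}$. By Lemma 1 and the resolvent identity, replacing $H$ with $PWP$ changes $C$ by at most $50\Lambda_0\delta/\eta$. For all $\eta=\Omega(\epsilon)$, both are below $\gamma^2/64$ for a suitable $R=O(m)$ and $1/\delta=\operatorname{poly}(L,\lambda/\epsilon)$. Repeating the test then distinguishes the two cases.

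Suppose we know that $E_0\in[l,l+w]$. Set $\eta=\gamma w/16$ and test the points $l,l+\eta,\dots$ in this interval. The last point not exceeding $E_0$ is accepted, and every point at or below $E_0-w/8$ is rejected. The lowest accepted point $E_*$ therefore satisfies $E_0\in[E_*,E_*+w/8]$.

Starting from $[-\lambda,\lambda]$, we reach $w\le\epsilon$ after $O(\log(\lambda/\epsilon))$ rounds. Repeating each test $O(\log\log(\lambda/\epsilon))$ times makes the total failure probability at most $1/3$.

## V. Results

### A. BLISS-THC

**Theorem 1.** *Let $H$ be any Hamiltonian of the form (1), and let $\phi$ be as in Section IV B. Then $E_0$ can be estimated to within $\epsilon$, with probability at least $2/3$, on $\tilde O(M+N)$ qubits in total depth*

$$
\tilde O\big(\sqrt{M+N}\,\lambda/\epsilon+M+N\big).
$$

*The algorithm uses $\tilde O(1)$ copies of $\phi$, one at a time. For $M=O(N)$, its gate count, Active Volume and spacetime volume are all $\tilde O(N^{3/2}\lambda/\epsilon+N^2)$.*

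*Proof.* For a test at resolution $\eta$, choose the least $m>J$ with $\eta2^m\ge\Lambda_0$, and set $\Lambda=\eta2^m$. Since $\Lambda_0=\tilde O(\lambda)$ and $\eta=\Omega(\epsilon)$, we have $2^m=\tilde O(\lambda/\epsilon+\sqrt L)$.

The test uses $O(m)$ copies of $S_m$, each of depth $\tilde O(2^m\sqrt L)$. Preparing the term registers takes depth $\tilde O(L)$. So does rotating $\phi$ into the eigenbasis of $\rho$, which takes at most $N$ reflections. There are $\tilde O(1)$ tests, and $L=O(M+N)$. ∎

The circuits of [1] have AV $\tilde\Theta(N^2\lambda/\epsilon)$ for dense tensors of rank $\Theta(N)$. At a common footprint of $\tilde\Theta(N)$ qubits, and for $\lambda/\epsilon\ge\sqrt N$, Theorem 1 therefore gives a further runtime speedup of $\tilde\Omega(\sqrt N)$.

### B. Spectrum amplification

The DFTHC representation [7] has the form

$$
H=E_{\rm SOS}+\sum_\alpha O_\alpha^\dagger O_\alpha,\qquad O_\alpha=\lambda_\alpha\sum_bq(b|\alpha)\,\mathcal B_{\alpha b}, \tag{13}
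$$

where $q(\cdot|\alpha)$ is a probability distribution. Up to a phase, each $\mathcal B_{\alpha b}$ is the identity, an operator $Z(u)$, or a Majorana operator of an orbital $u$. We take $O(N)$ distinct orbitals and $O(N^2)$ pairs $(\alpha,b)$. Put $\beta^2=\sum_\alpha\lambda_\alpha^2=2\Lambda_{\rm SOS}$ and $E_{\rm gap}=E_0-E_{\rm SOS}$.

Expanding the squares gives a Hamiltonian of the form (1), up to a constant, with $\lambda=O(\beta^2)$. Theorem 1 thus applies to DFTHC as well, and beats the scaling of [7] when $E_{\rm gap}/\Lambda_{\rm SOS}$ is polynomially larger than $1/N$. The next result gives a polynomial gain at any gap.

**Theorem 2.** *Let a bound $\bar E\ge\max(E_{\rm gap},\epsilon)$ be known, and let $K$ be a power of four with $4\le K\le N^{2/5}$. Under the same assumption on $\phi$, the energy $E_0$ of Eq. (13) can be estimated to within $\epsilon$, with probability at least $2/3$, on $\tilde O(K^2N)$ qubits with spacetime volume*

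$$
\tilde O\Big(\frac{N^2}{\sqrt K}\,\frac{\beta\sqrt{\bar E}}{\epsilon}+N^2\Big).
$$

*The largest allowed $K$ gives $\tilde O(N^{9/5}\beta\sqrt{\bar E}/\epsilon+N^2)$.*

The proof is in Appendix A.

### C. Range of the improvement

Both theorems hold for arbitrary tensors, but their overheads are large. The factor $192(\kappa J)^4$ in $\Lambda_0/\lambda$ far exceeds $\sqrt N$ at $N=116$. We therefore claim no reduction of the numerical P450 estimates in [1, 7, 9].

The gains concern total gates and spacetime volume. Our bound on the non-Clifford count is the same as our bound on the total, so ordinary qubitization remains preferable if Clifford gates are free. Hamiltonians with locality or small commutators may also admit faster specialized methods.

## VI. Conclusion

A block encoding of a dense THC Hamiltonian needs nearly $N^2$ gates, but an energy calculation need not pay this price at every step. Nested sampling, dilation and a multirate walk reduce the amortized cost to $\tilde O(N^{3/2})$ while keeping the qubit count nearly linear. The same walk gives a polynomial saving for spectrum amplification.

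Three questions remain open. The first is whether the overheads can be brought down to chemically relevant sizes. The second is whether spectrum amplification can also reach the exponent $3/2$ on $\tilde O(N)$ qubits. The third is whether $3/2$ is optimal at that footprint.

## Appendix A: Speedup for spectrum amplification

We prove Theorem 2 by applying Lemma 2 to a square root of $H-E_{\rm SOS}$.

*Sampling.* Draw $K$ independent indices $\alpha_i$ with probabilities $\lambda_\alpha^2/\beta^2$. For each $i$, draw $K$ independent indices $b_{il}$ from $q(\cdot|\alpha_i)$. Hold all of them in superposition. Let $\Pi_{\rm all}$ project onto this joint state. Let $\Pi_{\rm in}$ project only the $b$ registers onto their conditional states, given the $\alpha_i$.

Add a pointer with basis $|0\rangle,\dots,|K\rangle$, and define

$$
\tilde O_i=\frac\beta K\sum_l\mathcal B_{\alpha_ib_{il}},\qquad \hat O_i=\frac{\beta}{\lambda_{\alpha_i}}O_{\alpha_i},\qquad
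\tilde{\mathcal T}=\frac1{\sqrt K}\sum_{i=1}^K|i\rangle\langle0|\otimes\tilde O_i,
$$

$$
Q=|0\rangle\langle0|\otimes\Pi_{\rm all}+(1-|0\rangle\langle0|)\otimes\Pi_{\rm in}.
$$

Averaging over the $b$ registers gives

$$
\mathcal T:=Q\tilde{\mathcal T}Q=K^{-1/2}\sum_i|i\rangle\langle0|\otimes\hat O_i\Pi_{\rm all}.
$$

On the space $\mathcal K_0=|0\rangle\otimes\operatorname{range}\Pi_{\rm all}$, we have $\mathcal T^\dagger\mathcal T=H-E_{\rm SOS}$. Hence $\mathcal K=\mathcal K_0\oplus\mathcal T\mathcal K_0$ is invariant under $\mathcal T+\mathcal T^\dagger$, whose eigenvalues there are $\pm s_j$ with $s_j=\sqrt{E_j-E_{\rm SOS}}$.

*Leakage.* Put $\tilde W=\tilde{\mathcal T}+\tilde{\mathcal T}^\dagger$ and take $\xi\in\mathcal K_0$. Given $\alpha_i$, the vector $\tilde O_i\xi$ is an average of $K$ independent vectors of norm $\beta\|\xi\|$, with mean $\hat O_i\xi$. Therefore

$$
\|(1-Q)\tilde W\xi\|^2=\frac1K\sum_i\mathbb E\|(\tilde O_i-\hat O_i)\xi\|^2\le\frac{\beta^2}K\|\xi\|^2 .
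$$

Similarly, $\tilde W\mathcal T\xi=K^{-1}\sum_i\tilde O_i^\dagger\hat O_i\xi$ is an average of $K$ independent vectors, and $Q$ extracts its mean. Since $\|\tilde O_i\|\le\beta$,

$$
\|(1-Q)\tilde W\mathcal T\xi\|^2\le\frac{\beta^2}K\,\mathbb E\|\hat O_1\xi\|^2=\frac{\beta^2}K\|\mathcal T\xi\|^2 .
$$

The two kinds of leakage lie in orthogonal pointer sectors. Thus $\|(1-Q)\tilde Wx\|\le\beta\|x\|/\sqrt K$ for all $x\in\mathcal K$.

*Circuits.* Let $V$ load the type, phase and Givens angles of all $K^2$ sampled operators into a cache of $\tilde O(K^2N)$ qubits. A tree of controlled swaps selects one record, and a tree of programmable Givens rotations applies it. This gives a self-inverse block encoding of $\tilde W-E$, with normalization $O(\beta)$ for $|E|\le2\beta$, in depth $\tilde O(1)$ once the cache is loaded.

Beals *et al.* [22] perform $n$ simultaneous lookups in a memory of $n$ words of $d$ bits, using $\tilde O(nd)$ qubits and polylogarithmic depth. Our tables contain $\tilde O(N^2)$ bits. We write them into such a memory in $\tilde O(N/K^2)$ pieces of $\tilde O(K^2N)$ bits, and serve all requests from each piece in turn. Hence $V$ has depth $\tilde O(N/K^2)$. Each index state is prepared by $O(\log N)$ rounds of angle lookups [23], so testing $Q$ has the same depth.

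In Lemma 2, let $Q_0$ project onto the block-encoding ancillas. Let $Q_{k_*}=Q$ with $2^{k_*}=\sqrt K$, and let all other $Q_k$ be the identity. The leakage bound gives Eq. (11). The cache is loaded and unloaded only around each $S_{k_*}$. Since $K\le N^{2/5}$, the depth of $S_m$ is

$$
\tilde O\Big(2^m+\frac{2^m}{\sqrt K}\frac N{K^2}\Big)=\tilde O\big(2^mN/K^{5/2}\big),\qquad 2^m=O(\beta/\eta+\sqrt K).
$$

*Energy.* The guiding state has weight at least $\gamma^2/2$ on $+s_0$. For $E\ge0$, the eigenvalue $-s_j$ is no closer to $E$ than $+s_j$ is. The search of Section IV B, started on $[0,\beta]$ with $\gamma/\sqrt2$ in place of $\gamma$, therefore finds $s_0$ to accuracy $w=\epsilon/(3\sqrt{\bar E})$.

Squaring gives an energy error of at most $2\sqrt{\bar E}\,w+w^2\le\epsilon$. Multiplying the depth at $\eta=\Omega(w)$ by the qubit count proves the theorem. ∎

## Appendix B: Error bounds for the sampled Hamiltonian

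*Good levels.* We use the matrix Chernoff bound [21, Theorem 1.1]. Consider independent positive semidefinite $d\times d$ matrices of norm at most $\tau$, whose sum has expectation of norm at most $\sigma$. For $g\ge\sigma$, the sum has norm at least $g$ with probability at most $d(e\sigma/g)^{g/\tau}$.

Slot $i$ of level $k$ contributes $F_k(u_{\mu_i}u_{\mu_i}^T+u_{\nu_i}u_{\nu_i}^T)F_k$, where the second term is omitted if there is no partner. This has norm at most 2, and the sum of these contributions dominates the matrix in Eq. (5). Since $\sum_\mu p(\nu|\mu)\le1$, the expected sum is at most $2\cdot4^kF_k\rho F_k\preceq2$. Equation (5) thus fails with probability at most $N(2e/g)^{g/2}\le N2^{-g/2}$.

The number of slots with a given partner $\nu$ is a sum of independent indicators, with mean at most $4^k/L\le1$. It exceeds $g$ with probability at most $2^{-g}$. A union bound gives total failure probability at most $J(N+L)2^{-g/2}$, which is below $\delta^2$ for $g=O(\log(L/\delta))$.

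*Proof of Lemma 1.* Define idealized operators

$$
A_\mu^{\ge k}=a(u_\mu)+\sum_{l\ge k,\ l\text{ good}}c(r_{\mu l}),\qquad W^\circ=E_c+\lambda'T^{(0)}_0(A^{\ge0}).
$$

Both $A_\mu$ and $A_\mu^{\ge0}$ have norm at most $2\kappa J$. The indices of the winner are listed at every level. If all levels are good, the two operators therefore differ by at most $\kappa J\delta$ on those indices, and the two versions of the term differ by at most $32(\kappa J)^4\delta$.

The remaining configurations have total amplitude at most $\delta$. On them, the terms differ by at most $17(\kappa J)^4$. Hence

$$
\|(W-W^\circ)P\|\le49\lambda'(\kappa J)^4\delta\le25\Lambda_0\delta. \tag{B1}
$$

Take a unit vector $x\in\operatorname{range}P$. The terms are normal ordered, so projecting the blocks $l<k$ onto their ancilla vacuum deletes the operators $c(r_{\mu l})$ with $l<k$. What remains depends on the coins below level $k$ only through which slot of level $k$ wins. Projecting those coins averages over the slots:

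$$
P_kW^\circ x=E_cx+\lambda'4^{-k}\sum_iT_i^{(k)}(A^{\ge k})\,x. \tag{B2}
$$

Taking $k=J$ and applying $Q_J$ gives $PW^\circ P=H$, by Eq. (3). With Eq. (B1), this proves the first claim.

For the second claim, we must bound $P_kW^\circ x-Hx$. The ancilla annihilators in Eq. (B2) vanish on $x$, so we can split the result by the number of ancilla fermions created.

With no ancilla fermion, we obtain $\lambda'4^{-k}\sum_i(T_i^{(k)}-\mathbb ET_i^{(k)})x$. Its squared norm is an expectation over the sampled configurations. The $4^k$ slots are independent and each has variance at most one, so the norm is at most $\lambda'2^{-k}$.

For the other parts, fix a configuration and let $R_\mu=\sum_{l\ge k,\ l\text{ good}}r_{\mu l}$. The matrix with columns $R_\mu$ is a stack of at most $J$ matrices of norm at most $\kappa$, so its norm is at most $\kappa\sqrt J$.

If no level $l\ge k$ is good, all $R_\mu$ vanish. Otherwise each partner occurs at most $g$ times at level $k$, because the slots of level $k$ are copies of distinct slots of a good level. The rows $\mu_i$ are distinct. The matrices with columns $R_{\mu_i}$, or with columns $R_{\nu_i}$, therefore have norm at most $\theta=\kappa\sqrt{Jg}$.

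Let $\varphi_i$ be any vectors of norm at most one in the ancilla vacuum. The anticommutation relations give

$$
\Big\|\sum_ic^\dagger(R_{\mu_i})\varphi_i\Big\|=\Big\|\sum_i\bar R_{\mu_i}\otimes\varphi_i\Big\|\le\theta\,2^k,
$$

and the same bound holds with $\nu_i$. For two fermions, antisymmetrization costs at most a factor $\sqrt2$:

$$
\Big\|\sum_ic^\dagger(R_{\mu_i})c^\dagger(R_{\nu_i})\varphi_i\Big\|\le\sqrt2\,\Big\|\sum_i\bar R_{\mu_i}\otimes\bar R_{\nu_i}\otimes\varphi_i\Big\|\le\sqrt2\,\theta^22^k .
$$

Every part of Eq. (B2) that creates ancilla fermions has one of these three forms. Using $g=\kappa^2/4$ and $\kappa^2\ge44$, we find

$$
\|(P_k-P)W^\circ x\|\le\lambda'2^{-k}(1+2\theta+\sqrt2\theta^2)\le\lambda'(\kappa J)^42^{-k}=\tfrac12\Lambda_02^{-k}.
$$

Adding Eq. (B1), with $\delta\le2^{-J}/50$, proves the second claim. ∎

## Appendix C: Correctness of the multirate walk

We prove Lemma 2. Fix $x\in\mathcal K$ and define

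$$
y_k=2^kP_kUx,\qquad c_k=\sum_{l<k}(x+iy_l)\otimes e_l .
$$

We claim that

$$
S_k\big[(x+iy_k)\otimes e_k+c_k\big]=(x-iy_k)\otimes e_k+c_k. \tag{C1}
$$

For $k=0$, this is the identity $-iU(x+iUx)=x-iUx$.

Assume the claim for $k$. Write $y_k=y+y^\perp$, where $y=Q_ky_k=y_{k+1}/2$. In the input for $k+1$, lane $e_k$ holds $x+iy_k$, and each of $f_k$ and $f_k'$ holds $(x+2iy)/\sqrt2$.

The first $S_k$ changes lane $e_k$ to $x-iy_k$ and leaves $c_k$, $f_k$ and $f_k'$ unchanged. Within the range of $Q_k$, the lanes $e_k$ and $f_k$ now hold

$$
x\otimes(e_k+f_k/\sqrt2)-iy\otimes(e_k-\sqrt2f_k).
$$

The first lane vector is orthogonal to $v_k$, and the second is parallel to it. So $B_k$ changes the sign of the second term. Outside the range of $Q_k$, it changes $-iy^\perp\otimes e_k$ to $iy^\perp\otimes e_k$.

Lane $e_k$ is thereby restored to $x+iy_k$, while $f_k$ holds $(x-iy_{k+1})/\sqrt2$. The second $S_k$ and $B_k'$ do the same for $f_k'$. This proves Eq. (C1) for $k+1$.

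At $k=m$ we have $y_m=\hat Hx/\eta$. Every $\xi\in\mathcal K$ can be written as $x+iy_m$ for some $x\in\mathcal K$, and then $x-iy_m=C\xi$. Thus $S_m$ maps $\xi$ to $C\xi$ in the presence of the unchanged vector $c_m$, which is called the catalyst.

The inner product $\langle x,y_k\rangle=2^k\langle x,Ux\rangle$ is real, so $\|x+iy_k\|^2=\|x\|^2+\|y_k\|^2$. Equation (11) gives $\|y_k\|^2\le\|x\|^2+4^{k-m}\|y_m\|^2$. Summing over the orthogonal lanes,

$$
\|c_m\|^2\le2m\|x\|^2+\tfrac13\|y_m\|^2\le2m\|\xi\|^2 .
$$

Finally we remove the catalyst, following [14]. Spread $\xi$ uniformly over $R$ new lanes. For each of them in turn, swap it with $e_m$, apply $S_m$, and swap back.

If $c_m/\sqrt R$ were added to the input, Eq. (C1) would turn each $\xi/\sqrt R$ into $C\xi/\sqrt R$ and return the added vector unchanged. The circuit is unitary, so omitting this vector from both the input and the output causes an error of at most $2\|c_m\|/\sqrt R\le2\sqrt{2m/R}\,\|\xi\|$. ∎
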